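\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\M}{\overline{M}}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Pointed trees of projective spaces, one line at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen, Gibney and Krashen that their
variety $T_{d,n+1}$ is an iterated blowup of a projective bundle over
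$T_{d,n}$, with centers that are products of smaller varieties of the same
kind. A point of $T_{d,n}$ is a compatible system of lines, and we pass to
$T_{d,n+1}$ by adding one line at a time. The first new line gives the
projective bundle. Each later one is locally required only to contain a
single vector, and a dimension count shows that this condition defines a
blowup. The proof works over any field and uses no proper transforms,
coordinate charts or nested sets.
\end{abstract}

\maketitle

\section{Introduction}

We work over a field $k$, on which nothing is assumed, and we fix $d\geq 1$.
Our varieties are geometrically integral, and $P(E)$ denotes the bundle of
lines in a vector bundle $E$.

Configurations of $n\geq 2$ distinct points of $\A^d$, taken modulo
translations and scalings, form a variety $TH_{d,n}$. Chen, Gibney and Krashen
\cite{CGK} compactified it by a variety $T_{d,n}$ whose points are stable
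pointed rooted trees of projective spaces; for $d=1$ this is $\M_{0,n+1}$.
Their main theorem \cite[Theorem 3.3.1]{CGK} builds $T_{d,n+1}$ from $T_{d,n}$,
in the spirit of Keel's construction of $\M_{0,n}$ \cite{Keel}, and it is the
source of their formulas for Chow groups, motives and Poincar\'e polynomials.
In this paper we prove that theorem by linear algebra.

The original proof takes place inside the Fulton--MacPherson space $X[n]$
\cite{FM}. It uses the tower of blowups leading from $X[n]\times X$ to
$X[n+1]$, the behavior of the proper transforms of the diagonals in that tower,
and the theorem that every stage represents a functor of compatible screens.

Another approach is through wonderful compactifications. The variety $T_{d,n}$
is a wonderful model in the sense of De Concini and Procesi \cite{DP} (see
\cite{DHSS}), whose theory rests on charts indexed by nested sets. Li
\cite[Theorem 1.3]{Li} showed that wonderful compactifications can be built by
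blowing up in many different orders, by following an entire arrangement through
each blowup. Gallardo and Routis \cite{GR} used this framework to obtain
$T_{d,n}$ from $\bP^{dn-d-1}$ by a different sequence of blowups.

We start instead from the equations for $T_{d,n}$ in a product of projective
spaces. These equations are known: they are the screen conditions of \cite{FM},
in the linear form given in \cite[Section 3]{CGK}, and Foster \cite{Fos} has
studied them in the language of quiver Grassmannians. The closest precedent for
our point of view is the thesis of Singh \cite{Sin}, which treats $d=1$. He takes
compatible lines as the definition, allows partial collections of subsets, and
obtains projective bundle and blowup descriptions, starting from collections
that form a tree. The product decomposition in Lemma \ref{product} is also
familiar. Its formula is indicated in \cite[Section 3.3]{CGK}, and versions of
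it appear in \cite{DP,Fos,DHSS}.

The simplification comes from Lemma \ref{cyclic}, by which all the conditions
that larger sets impose on a new line reduce locally to the condition that it
contain one section of a vector bundle. The zero scheme of this section is a
product of spaces already known to be smooth, and its codimension equals the
rank of the bundle. Nothing more is needed to recognize a blowup. Each center is
thus found at the moment it is used, and no subvariety has to be followed
through the tower.

\subsection{Summary of Results}

\ \\

\noindent
\textit{Inductive construction}

After two lemmas in Section \ref{lines}, we prove the following in Section
\ref{construction}.

\begin{theorem*}[\ref{main}]
For $n\geq 2$, the morphism $T_{d,n+1}\ra T_{d,n}$ factors through smooth
projective varieties as $n-1$ blowups of a $\bP^d$-bundle over $T_{d,n}$. The
center of the $i$th blowup is a disjoint union of copies of
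$T_{d,n-i}\times T_{d,i+1}$, where $T_{d,1}$ is a point.
\end{theorem*}

\noindent
\textit{Comparison with the Fulton--MacPherson space}

In \cite{CGK}, $T_{d,n}$ is defined as a fiber inside $X[n]$. We deduce from the
theorem that this fiber is the scheme of compatible lines (Proposition
\ref{comparison}). From \cite{FM} we need only the description of $X[n]$ as a
closure.

\bigskip

\noindent
\textit{The boundary}

We also recover the fact that the boundary is a simple normal crossings divisor
whose components are products (Corollary \ref{boundary}).

\section{The functor of points of $T_{d,n}$} \label{lines}

In this section we define schemes of compatible lines and describe the loci in
them where a set of points collides.

\subsection{Compatible lines}

Let $V=k^d$. For a finite set $A$, let $V_A$ be the space of maps $A\ra V$ modulo
constant maps. It is zero if $|A|\leq 1$. For $B\subset A$, restriction is a
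surjection $V_A\ra V_B$, written $v\mapsto v|_B$. A map that is constant on two
intersecting sets is constant on their union. Thus, over any extension field of
$k$,
\begin{equation} \label{overlap}
A\cap B\neq\emptyset,\quad 0\neq v\in V_{A\cup B}
\quad\Longrightarrow\quad v|_A\neq 0 \ \text{ or }\ v|_B\neq 0 .
\end{equation}

A \emph{line} in a vector bundle is a subbundle of rank one, with locally free
quotient. If one line is contained in another, they are equal. When working over
a $k$-scheme $H$, we write $V_A$ also for $V_A\otimes\cO_H$, and $L|_B$ for the
image in $V_B$ of a line $L\subset V_A$.

\begin{defn} \label{def_system}
Let $\cB$ be a collection of subsets of a finite set $I$, each with at least two
elements. A \emph{$\cB$-system} over $H$ is a family of lines $L_A\subset V_A$,
for $A\in\cB$, which is \emph{compatible} in the sense that
\[
L_A|_B\subset L_B\qquad\text{for all $B\subset A$ in $\cB$.}
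\]
This is the vanishing of the bundle maps $L_A\ra V_B/L_B$, so $\cB$-systems are
represented by a closed subscheme
\[
Y(\cB)\subset\prod_{A\in\cB}P(V_A).
\]
If $\cB$ consists of all subsets of $I$ with at least two elements, we write
$T_I=Y(\cB)$. For $N=\{1,\dots,n\}$ we put $T_{d,n}=T_N$.
\end{defn}

Proposition \ref{comparison} will show that this notation agrees with that of
\cite{CGK}. We have $T_{d,1}=\Spec k$ and $T_{d,2}=\bP^{d-1}$. For $n\geq2$,
consider the open subscheme of $T_{d,n}$ on which $L_N$ is spanned by a
configuration of distinct points. There compatibility says exactly that
$L_A=L_N|_A$ for all $A$, so this open subscheme is $TH_{d,n}\subset P(V_N)$.

Following the usual terminology, we call $\cB$ a \emph{building set} if
$A\cup B\in\cB$ whenever $A,B\in\cB$ intersect.

\subsection{Collision loci}

Let $\cB$ be a building set on $I$, and let $R\subset I$ have at least two
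elements. We do not require $R\in\cB$.

\begin{defn}
The \emph{collision locus} $Z_R\subset Y(\cB)$ is the closed subscheme defined by
\[
L_A|_{A\cap R}=0\qquad\text{for all $A\in\cB$ with $A\not\subset R$.}
\]
\end{defn}

Let $q:I\ra I/R$ be the map that collapses $R$ to one element, and put
\[
\cB|_R=\{A\in\cB : A\subset R\},\qquad
\cB/R=\{q(A) : A\in\cB,\ A\not\subset R\}.
\]

\begin{lemma} \label{product}
$Z_R\cong Y(\cB|_R)\times Y(\cB/R)$.
\end{lemma}

\begin{proof}
Composition with $q$ gives injections $q^*:V_{q(A)}\ra V_A$, which commute with
restriction. The image of $q^*$ is the kernel of $V_A\ra V_{A\cap R}$. Given a
$\cB|_R$-system $L'$ and a $\cB/R$-system $L''$ over $H$, set
\[
L_A=\begin{cases} L'_A & \text{if } A\subset R,\\
q^*L''_{q(A)} & \text{if } A\not\subset R.\end{cases}
\]
For $B\subset A$, compatibility is inherited from $L'$ or $L''$, except when
$B\subset R$ and $A\not\subset R$, in which case $L_A|_B=0$. So $L\in Z_R(H)$, and
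$L$ determines $L'$ and $L''$.

Conversely, let $L\in Z_R(H)$. The lines $L_A$ with $A\subset R$ give $L'$. For
$A\not\subset R$ we can write $L_A=q^*M_A$, with $M_A$ a line in $V_{q(A)}$.
Suppose that $A,B\in\cB$ are not contained in $R$ and that $q(B)\subset q(A)$.
Then $A$ and $B$ share an element outside $R$, so $C=A\cup B$ is in $\cB$, and
$q(C)=q(A)$. Compatibility of $L$ gives $M_C\subset M_A$ and
$M_C|_{q(B)}\subset M_B$. Hence $M_C=M_A$ and $M_A|_{q(B)}\subset M_B$. This shows
both that $M_A$ depends only on $q(A)$ and that the lines $L''_{q(A)}=M_A$ are
compatible. The resulting bijection is natural in $H$.
\end{proof}

\begin{lemma} \label{cyclic}
Locally on $Y(\cB)$, the sheaf
\[
\sum_{A\in\cB,\ A\supsetneq R} L_A|_R\ \subset\ V_R
\]
is generated by one section $v$. If $\cB\cup\{R\}$ is also a building set, then
the zero scheme of $v$ is $Z_R$.
\end{lemma}

\begin{proof}
Work over the local ring of a point, and choose a generator $v_A$ of each $L_A$.
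If $A,B\in\cB$ contain $R$, then $A\cup B\in\cB$, and we can write
\[
v_{A\cup B}|_A=a\,v_A,\qquad v_{A\cup B}|_B=b\,v_B .
\]
By \eqref{overlap}, applied over the residue field, $a$ or $b$ is a unit.
Restricting further to $R$ gives $a\,v_A|_R=b\,v_B|_R$, so one of $L_A|_R$ and
$L_B|_R$ contains the other. The finitely many summands are therefore totally
ordered by inclusion. A generator of the largest generates the sum at our point,
and hence nearby.

The zero scheme of $v$ is defined by $L_A|_R=0$ for $A\supsetneq R$. These are
among the equations of $Z_R$, and we check that they imply the rest. Let
$A\in\cB$ meet $R$ without being contained in it. Then $C=A\cup R$ is in $\cB$ by
hypothesis. On the zero scheme of $v$ we have $L_C|_R=0$, so by \eqref{overlap}
the map $L_C\ra L_A$ vanishes at no point and is an isomorphism. Thus
$L_A|_{A\cap R}=L_C|_{A\cap R}=0$ there.
\end{proof}

\section{Inductive Construction of $T_{d,n}$} \label{construction}

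\subsection{From $T_{d,n}$ to $T_{d,n+1}$}

For $S\subset N$ write $S^+=S\cup\{n+1\}$. To lift a point of $T_{d,n}$ to
$T_{d,n+1}$, we must supply a line $L_{S^+}$ for each nonempty $S\subset N$. We do
so starting with the largest sets.

Call a family $\cU$ of nonempty subsets of $N$ \emph{upper} if it contains every
subset of $N$ that contains one of its members. For such a family,
\[
\cB_\cU=\{A\subset N : |A|\geq 2\}\cup\{U^+ : U\in\cU\}
\]
is a building set on $N^+$, and we put $F_\cU=Y(\cB_\cU)$.

\begin{defn}
For $0\leq i\leq n$, let $\cU_i=\{U\subset N: |U|>n-i\}$ and
$F^i_{d,n}=F_{\cU_i}$. For $R\subsetneq N^+$ with $|R|\geq 2$, let $F^i_{d,n}(R)$
be the collision locus $Z_R\subset F^i_{d,n}$. For $i<n$, let
$b_i:F^{i+1}_{d,n}\ra F^i_{d,n}$ forget the lines $L_{S^+}$ with $|S|=n-i$.
\end{defn}

\begin{theorem} \label{main}
Let $n\geq 2$. All the schemes $F^i_{d,n}$ and $F^i_{d,n}(R)$ are smooth
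projective varieties, and the following hold.
\begin{enumerate}
\item \label{ends}
$F^0_{d,n}=T_{d,n}$ and $F^n_{d,n}=T_{d,n+1}$.
\item \label{bundle}
$b_0$ is a projective bundle of relative dimension $d$.
\item \label{blowups}
For $1\leq i\leq n-1$, the subvarieties $F^i_{d,n}(S^+)$ with $|S|=n-i$ are
pairwise disjoint, and $b_i$ is the blowup of their union.
\item \label{centers}
If $s=|S|=n-i$ and $2\leq s\leq n-1$, then
$F^i_{d,n}(S^+)\cong T_{d,s}\times T_{d,n-s+1}$.
\item \label{last}
$F^{n-1}_{d,n}(\{a\}^+)\cong T_{d,n}$ for each $a\in N$.
\end{enumerate}
\end{theorem}

We deduce the theorem from a proposition describing the effect of adding a
single line.

\begin{proposition} \label{step}
Let $n\geq 2$, and let $\cU$ be a nonempty upper family.
\begin{enumerate}
\item[(a)] $F_{\{N\}}\ra T_{d,n}$ is a projective bundle of relative dimension
$d$.
\item[(b)] If $S\notin\cU$ and $\cU\cup\{S\}$ is upper, then
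$F_{\cU\cup\{S\}}\ra F_\cU$ is the blowup along $Z_{S^+}$, and
$Z_{S^+}\cong T_{d,s}\times T_{d,n-s+1}$ with $s=|S|$.
\item[(c)] $F_\cU$ is a smooth variety of dimension $dn-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
By induction on $n$, we may assume that $T_{d,m}$ is a smooth variety of
dimension $d(m-1)-1$ for $2\leq m\leq n$. Indeed, this is clear for $m=2$, and
(c) for $\cU=\cU_n$ is the case $m=n+1$.

For nonempty $S\subset N$, define a vector bundle on $T_{d,n}$ by
\[
E_S=\ker\big(V_{S^+}\ra V_S/L_S\big),
\]
where $L_S=0$ if $|S|=1$. Its rank is $d+1$ if $|S|\geq2$, and $d$ if $|S|=1$. We
use the same symbol for its pullbacks. A line in $V_{S^+}$ is compatible with all
the $L_B$, $B\subset S$, exactly when it lies in $E_S$. In particular
$F_{\{N\}}=P(E_N)$. This proves (a), and also (c) for $\cU=\{N\}$.

Every nonempty upper family is reached from $\{N\}$, through upper families, by
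adding its members in order of decreasing size. Blowing up a smooth subvariety of
positive codimension in a smooth variety gives a smooth variety of the same
dimension. It therefore suffices to prove (b) assuming (c) for $\cU$.

We first identify the center. No subset of $S$ lies in $\cU$, so
$Y(\cB_\cU|_{S^+})=T_S$. Since $N$ maps onto $N^+/S^+$, we also have
$Y(\cB_\cU/S^+)=T_{N^+/S^+}$. Lemma \ref{product} gives
\[
Z_{S^+}\cong T_{d,s}\times T_{d,n-s+1}.
\]
As $1\leq s\leq n-1$, this is smooth by induction. Its dimension is $d(n-1)-2$ if
$s\geq 2$, and $d(n-1)-1$ if $s=1$. In both cases its codimension in $F_\cU$ is
the rank of $E_S$.

Now a lift of a point of $F_\cU$ to $F_{\cU\cup\{S\}}$ is a line in $E_S$ that
contains $L_A|_{S^+}$ for every $A\supsetneq S^+$ in $\cB_\cU$. These sheaves lie
in $E_S$, because $L_A|_S\subset L_S$. By Lemma \ref{cyclic}, their sum is locally
generated by a section $v$ of $E_S$ whose zero scheme is $Z_{S^+}$. So, locally
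over $F_\cU$, the scheme $F_{\cU\cup\{S\}}$ parametrizes the lines in $E_S$ that
contain $v$. By Lemma \ref{incidence}, it is the blowup along $Z_{S^+}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
All the schemes are projective by definition, and (\ref{ends}) also holds by
definition. Proposition \ref{step} shows that the $F^i_{d,n}$ are smooth varieties
and gives (\ref{bundle}). For $1\leq i\leq n-1$, part (b) applies to $\cU_i$ and
each $S$ of size $n-i$, which gives (\ref{centers}) and (\ref{last}).

Let $S\neq S'$ both have size $n-i$. There is no compatibility condition between
$L_{S^+}$ and $L_{S'^+}$. Hence $F^{i+1}_{d,n}$ is the fiber product over
$F^i_{d,n}$ of the blowups $F_{\cU_i\cup\{S\}}$. The set $S^+\cup S'^+$ is in
$\cB_{\cU_i}$, and at a common point of $Z_{S^+}$ and $Z_{S'^+}$ its line would
restrict to zero on both $S^+$ and $S'^+$. These sets share $n+1$, so this
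contradicts \eqref{overlap}. The centers are therefore disjoint, and the fiber
product is the blowup of their union. This proves (\ref{blowups}).

Finally, Lemma \ref{product} describes every $F^i_{d,n}(R)$. If $R\subset N$, it
is $T_R\times F_\cU$ for the upper family $\cU=\{q(U):U\in\cU_i\}$ on $N/R$. If
$R=S^+$, it is $F_\cU\times T_{N^+/R}$ for the upper family
$\cU=\{U\in\cU_i:U\subset S\}$ on $S$. Each factor is a point, or $\bP^{d-1}$, or
a smooth variety by Proposition \ref{step}(c).
\end{proof}

\begin{remark}
Every construction above is $GL(V)$-equivariant. Gluing by the transition
functions of a rank $d$ vector bundle on a $k$-scheme therefore gives the relative
form of the theorem, \cite[Theorem 3.6.2]{CGK}.
\end{remark}

\subsection{Comparison with the Fulton--MacPherson space}

Let $X$ be a smooth variety of dimension $d$, let $x\in X(k)$, and let $n\geq2$.
The space $X[n]$ of \cite{FM} is the closure of the space of configurations of $n$
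distinct points in
\[
X^N\times\prod_{S\subset N,\ |S|\geq2}\Bl_\Delta(X^S),
\]
where $\Delta$ denotes the small diagonal. Let $D(N)\subset X[n]$ be the locus
lying over the small diagonal of $X^N$. Chen, Gibney and Krashen define their
space to be the fiber of $D(N)\ra X$ over $x$ \cite[Definition 3.1.1]{CGK}.

\begin{proposition} \label{comparison}
For every $X$ and $x$, this fiber is isomorphic to the scheme $T_{d,n}$ of
Definition \ref{def_system}.
\end{proposition}

\begin{proof}
Let $\Phi$ be the scheme-theoretic fiber of $X[n]\ra X^N$ over $(x,\dots,x)$. The
fiber of $D(N)$ is a closed subscheme of $\Phi$ with the same support. Since
$T_{d,n}$ is reduced by Theorem \ref{main}, it suffices to show that
$\Phi\cong T_{d,n}$.

Suppose first that $X=V$ and $x=0$. By Lemma \ref{incidence}, $\Bl_\Delta(V^S)$
consists of the pairs $(p,L)\in V^S\times P(V_S)$ such that $L$ contains the class
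of $p$. So $V[n]$ is the closure in $V^N\times\prod_S P(V_S)$ of the graph of
\[
g:p\mapsto\big([p|_S]\big)_S ,
\]
where $p$ runs over configurations of distinct points. The graph lies in
$V^N\times T_{d,n}$, so $\Phi$ is a closed subscheme of $T_{d,n}$. We have
$g(\lambda p)=g(p)$ for all scalars $\lambda\neq0$, so the closure of the graph
contains $(0,g(p))$ for every geometric point $p$. Thus $\Phi$ contains the
nonempty open set $TH_{d,n}$. As $T_{d,n}$ is integral by Theorem \ref{main}, we
get $\Phi=T_{d,n}$.

In general, choose an \'etale map from a neighborhood $X'$ of $x$ to $V$ that
sends $x$ to $0$. The diagonal is open in $X'\times_VX'$. Hence, on some
neighborhood $W$ of $(x,\dots,x)$, every diagonal of $X^N$ is the
scheme-theoretic preimage of the corresponding diagonal of $V^N$. Blowups and
scheme-theoretic closures commute with flat base change, so
$X[n]\times_{X^N}W\cong V[n]\times_{V^N}W$ over $W$. The two fibers therefore
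agree.
\end{proof}

\subsection{Basic properties and the boundary}

For $S\subsetneq N$ with $|S|\geq2$, let $T_{d,n}(S)$ be the collision locus
$Z_S\subset T_{d,n}$. A collection of sets is \emph{nested} if any two of them are
disjoint or comparable.

\begin{corollary} \label{boundary}
For $n\geq2$, the variety $T_{d,n}$ is smooth, projective and rational, of
dimension $dn-d-1$. The complement of $TH_{d,n}$ is the union of the smooth
divisors
\[
T_{d,n}(S)\cong T_{d,|S|}\times T_{d,n-|S|+1}.
\]
A collection of these divisors has a common point if and only if the indexing
sets are nested, and in that case the divisors meet transversally.
\end{corollary}

\begin{proof}
The first sentence follows from Proposition \ref{step} and the fact that
$TH_{d,n}$ is open in $P(V_N)$. Lemma \ref{product} gives the product
decomposition, which shows that $T_{d,n}(S)$ is smooth of codimension one.

On $T_{d,n}(S)$ we have $L_N|_S=0$, so this divisor misses $TH_{d,n}$. At a
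geometric point outside $TH_{d,n}$, the line $L_N$ is spanned by a nonconstant map
$p$ on $N$ that has a fiber $S$ with $|S|\geq2$. If $A$ meets $S$ and
$A\not\subset S$, then $p|_A$ is nonconstant and so spans $L_A$. Hence
$L_A|_{A\cap S}=0$, and the point lies in $T_{d,n}(S)$.

If $S$ and $S'$ meet and are incomparable, then \eqref{overlap} applied to
$L_{S\cup S'}$ shows that their divisors are disjoint. Now let $S_1,\dots,S_r$ be
distinct and nested, with $S_1$ minimal, and let $q:N\ra N/S_1$. For $j\geq2$ we
have $S_j=q^{-1}q(S_j)$. Under the isomorphism
$Z_{S_1}\cong T_{S_1}\times T_{N/S_1}$ of Lemma \ref{product}, the equations of
$Z_{S_j}$ therefore become those of $Z_{q(S_j)}\subset T_{N/S_1}$. The sets
$q(S_j)$, $j\geq2$, are again distinct, nested, proper and of size at least two.
By induction on $r$, the scheme $Z_{S_1}\cap\dots\cap Z_{S_r}$ is nonempty and
smooth of codimension $r$, as required.
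\end{proof}

\section{Appendix}

\subsection{Lines containing a section}

We include a proof of the standard description of a blowup used above. A blowup
has no nontrivial automorphisms over its base, by its universal property. So local
isomorphisms with $\Bl_ZY$ over $Y$ always glue, and being the blowup along $Z$ can
be checked locally on $Y$.

\begin{lemma} \label{incidence}
Let $E$ be a vector bundle of rank $r\geq1$ on a smooth variety $Y$. Let $v$ be a
section whose zero scheme $Z$ is empty or smooth of codimension $r$. Then the
closed subscheme of $P(E)$ parametrizing the lines that contain $v$ is isomorphic
over $Y$ to $\Bl_ZY$.
\end{lemma}

\begin{proof}
We may assume that $E$ is trivial, and regard $v$ as a morphism $Y\ra\A^r$. The
scheme in question is the pullback along $v$ of
\[
\Bl_0\A^r=\{(w,L)\in\A^r\times\bP^{r-1} : w\in L\}.
\]
Away from $Z$, both it and $\Bl_ZY$ map isomorphically to $Y$. At points of $Z$,
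the hypothesis says that the differential of $v$ is surjective. So $v$ is smooth,
and hence flat, near $Z$. Blowing up commutes with flat base change, and
$v^{-1}(0)=Z$.
\end{proof}

\end{document}
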